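\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rA}{r_{\rm AdS}}

\title{\bf Intersecting Attractors\\ without Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrara, Marrani, Morales and Samtleben showed that the entropy or central charge of an
extremal brane intersection is a U-duality invariant of its charges, assuming an unwarped
near-horizon geometry with a round sphere and constant scalars. We remove these assumptions
for orthogonal intersections. We classify all smooth warped products of $AdS_d$ with a closed
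surface, with no symmetry imposed on the surface. Every solution is axisymmetric, belongs to
one explicit family, and has the entropy function of the round attractor. This covers
$AdS_3\times S^2$ horizons in full, and $AdS_3\times S^3$ and $AdS_2\times S^3$ horizons with
a single free circle action. The proof rests on a sharp isoperimetric inequality that follows
from the Einstein equations for arbitrary scalar couplings.

In maximal and half-maximal supergravity we also classify the axisymmetric black string
horizons with all scalars retained. At fixed charges they are parametrized by the entire
scalar manifold, while their central charge is always given by the cubic invariant.
\end{abstract}

\newpage

\section{Introduction}

Extremal black holes and black strings in more than five dimensions carry charges under forms
of several ranks, and can be viewed as intersections of branes \cite{LPTX}. Ferrara, Marrani,
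Morales and Samtleben \cite{FMMS} extended the attractor mechanism \cite{FKS,FK} and the
entropy function \cite{Sen} to such intersections. They studied the near-horizon geometries
$AdS_3\times S^2$, $AdS_3\times S^3$ and $AdS_2\times S^3$, times a torus, in $D=6,7,8$. In each
case they expressed the entropy function through a U-duality invariant and determined which
scalars are fixed. Their analysis, like its continuations (see \textit{e.g.}\ \cite{Drissi}),
starts from a direct product with a round sphere and constant scalars. The field equations are
then algebraic.

In this paper we keep the symmetries of the AdS factor and give up those of the sphere. The
warp factor, the internal metric, the scalars and the flux densities become unknown functions,
and the attractor equations become a nonlinear elliptic system. We solve this system completely
for orthogonal intersections on a two-dimensional internal space. The entropy formulae of
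\cite{FMMS} survive unchanged. The fixing of the scalars does not: the attractor point is only
the midpoint between the values that the scalars take at two poles.

Earlier classifications need either much simpler matter or more symmetry (see \cite{KLreview}
for a review). In four-dimensional Einstein--Maxwell theory, where there are no scalars,
$AdS_2\times S^2$ is the only static near-horizon geometry \cite{CT}. In five-dimensional
Einstein--Maxwell theory the static electric horizons were classified in \cite{KL} assuming a
$U(1)^2$ symmetry. The entropy function with varying scalars was studied in \cite{rotating}
assuming axisymmetry, and it was found there that the entropy can be fixed while the scalars
are not. The intrinsic rigidity theorems \cite{DL,CKL} produce a Killing field on any rotating
extremal horizon, and a second one is obtained in \cite{CL} when the co-rotating electric
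field is a non-zero constant. The vector field they construct vanishes on static horizons,
which are the ones considered here.

We make no claim of novelty for the individual solutions in our list. They are deformations of
Melvin type, and examples appear in \cite{KL,CGPS} for black holes and in \cite{HS,EL} for
$AdS_3\times S^3$. What is new is that no other solutions exist, so that axisymmetry and the
entropy formula follow from the field equations.

The proof has two steps. First, the Einstein equations imply an isoperimetric inequality of
L\'evy--Gromov type, with different weights for length and area. We use the second variation
method of \cite{BP}; unequal weights were used for a different curvature condition in
\cite{AX}. Our curvature identity is a two-dimensional relative of the weighted Ricci bounds of
\cite{DT,DDMT}. Second, each brane charge defines a solution of a Liouville equation whose level
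sets are forced to saturate the inequality. This step adapts an argument from the theory of
mean field equations \cite{CK,LL,GM}.

In Sect.~\ref{area} we write the area law for a warped horizon, and in Sect.~\ref{equations}
the field equations. Sect.~\ref{summary} states the results. Sect.~\ref{iso} proves the
isoperimetric inequality and its consequences for general couplings. These are applied to
orthogonal intersections in Sect.~\ref{orth}, and to maximal and half-maximal supergravity in
Sect.~\ref{full}. The M-theory origin of the solutions is given in Sect.~\ref{lift}.
Sect.~\ref{final} lists what remains open.


\section{Area Law for Warped Horizons}\label{area}

Fields are taken to be independent of the torus directions, and we work in the theory reduced
on the torus. Consider a near-horizon metric
\begin{equation}
ds^2=e^{2A}\,ds^2_{AdS_d}+g\;,\qquad d\geq 2\;, \label{metric}
\end{equation}
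where $AdS_d$ has unit radius and $A$ is a function on a closed internal manifold with metric
$g$. If $G$ is the Newton constant, the $d$-dimensional one is given by
$G_d^{-1}=G^{-1}\int e^{(d-2)A}\vol_g$. The area law of \cite{FMMS} therefore reads
\begin{equation}
\cF=\frac{\Omega_{d-2}}{4G}\int e^{(d-2)A}\,\vol_g\;, \label{Fdef}
\end{equation}
with $\Omega_{d-2}$ the volume of the unit $(d-2)$-sphere and the convention $\Omega_0=1$. For
$d=2$ the entropy function $\cF$ is the Bekenstein--Hawking entropy. For $d=3$ the
Brown--Henneaux central charge \cite{BH} is $c=3\cF/\pi$. The expression (\ref{Fdef}) is
unchanged under Kaluza--Klein reduction to the Einstein frame.


\section{The Horizon Equations}\label{equations}

\subsection{General Couplings}

In $d+2$ dimensions we consider
\begin{equation}
\mathcal{L}=R-\tfrac12\,\mathcal{G}_{ij}(\phi)\,\partial\phi^i\!\cdot\partial\phi^j
-\tfrac14\,N_{\Lambda\Sigma}(\phi)\,F^\Lambda_{MN}F^{\Sigma\,MN}+\mathcal{L}_{\rm WZ}\;,
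\label{general}
\end{equation}
where $\mathcal{G}$ and $N$ are positive definite and real analytic. The Wess--Zumino term is
$\theta(\phi)\,F\wedge F$ in four dimensions and the Chern--Simons term in five.

By a \emph{horizon} we mean a smooth solution with metric (\ref{metric}), whose internal space
is a closed, connected, oriented surface $\Sigma$, with
\begin{equation}
F^\Lambda=B^\Lambda\,\vol_g\;,\qquad p^\Lambda=\int_\Sigma F^\Lambda\;. \label{flux}
\end{equation}
Here $B^\Lambda$ and $\phi^i$ are arbitrary functions on $\Sigma$. For $d\ge3$ these are the most
general matter fields invariant under the AdS isometries. For $d=2$ we work in a duality frame
in which all charges are magnetic. Since $F^\Lambda\wedge F^\Sigma=0$, the Wess--Zumino term
does not contribute to the field equations. A horizon is \emph{axisymmetric} if $g$ has a
non-zero Killing field that preserves $A$, $\phi$ and $B$.

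We use the abbreviations
\begin{equation}
e^{h}=(e^{A})^{d}\;,\qquad \Delta_h=\Delta+\nabla h\cdot\nabla\;,\qquad k=\frac{d}{d-1}\;,
\end{equation}
\begin{equation}
W_0=(d-1)^2e^{-2A}\;,\qquad W=\frac1{2k}\,N_{\Lambda\Sigma}B^\Lambda B^\Sigma\;.
\end{equation}
With $K$ the Gauss curvature of $g$, the Einstein equations along $AdS_d$ and along $\Sigma$ are
\begin{align}
&(d-1)\,\Delta_hA=W-W_0\;, \label{E1}\\
&K g-\nabla\nabla h-\tfrac1d\,\partial h\otimes\partial h
=\tfrac12\,\mathcal{G}_{ij}\,\partial\phi^i\otimes\partial\phi^j+W g\;. \label{E2}
\end{align}
The Maxwell and scalar equations are
\begin{align}
&e^{h}N_{\Lambda\Sigma}B^\Sigma=b_\Lambda={\rm const}\;, \label{E3}\\
&\mathcal{G}_{ij}\big(\Delta_h\phi^j+\Gamma^j_{ln}\nabla\phi^l\!\cdot\nabla\phi^n\big)
=\tfrac12\,\partial_iN_{\Lambda\Sigma}\,B^\Lambda B^\Sigma\;. \label{E4}
\end{align}

Take an isothermal coordinate $\zeta$, so that $g=e^{2\omega}|\dd\zeta|^2$, and eliminate $B$ by
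(\ref{E3}). Then (\ref{E1}), (\ref{E4}) and the trace of (\ref{E2}) form an elliptic system
\begin{equation}
\partial_\zeta\partial_{\bar\zeta}\,\mathcal{U}
=f_0(\mathcal{U})+f_2(\mathcal{U})\big(\partial_\zeta\mathcal{U},\partial_{\bar\zeta}\mathcal{U}\big)\;,
\qquad \mathcal{U}=(\omega,A,\phi)\;, \label{elliptic}
\end{equation}
with analytic coefficients and $f_2$ bilinear in the derivatives. Smooth solutions of such a
system are real analytic \cite{Morrey}. Hence every horizon is analytic.

Finally we introduce a measure and an operator that is self-adjoint with respect to it:
\begin{equation}
\mu=W_0\,e^{h}\,\vol_g\;,\qquad L=W_0^{-1}\Delta_h\;,\qquad m=\mu(\Sigma)\;.
\end{equation}
The total mass $m$ measures the entropy function,
\begin{equation}
\cF=\frac{\Omega_{d-2}\,m}{4G\,(d-1)^2}\;. \label{Fm}
\end{equation}

\subsection{Orthogonal Intersections}

An orthogonal intersection of $N$ branes is described by the special case
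\begin{equation}
\mathcal{L}=R-k\sum_{I=1}^N\nu_I\Big[(\partial u_I)^2+\tfrac12\,e^{2u_I}F_{I\,MN}F_I^{MN}\Big]
-\tfrac12\,\mathcal{G}_{\alpha\beta}(\chi)\,\partial\chi^\alpha\!\cdot\partial\chi^\beta
+\mathcal{L}_{\rm WZ}\;, \label{model}
\end{equation}
\begin{equation}
\nu_I>0\;,\qquad \sum_I\nu_I=1\;,\qquad \sum_I\nu_Iu_I=0\;.
\end{equation}
The neutral scalars $\chi$ take values in a complete manifold of non-positive sectional
curvature, such as a flat space of radii or a non-compact symmetric space of hypermultiplets.
In terms of canonically normalized dilatons, with $2u_I=\vec a_I\cdot\vec\phi$, the couplings
obey the harmonic intersection rule
$\vec a_I\cdot\vec a_J=\frac2k(\nu_I^{-1}\delta_{IJ}-1)$.

Two cases are needed below. For $d=3$, $N=3$, $\nu_I=\frac13$ we have the five-dimensional STU
supergravity. For $d=2$, $N=4$, $\nu_I=\frac14$ we have the four-charge dilatonic sector of
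four-dimensional supergravity.


\section{Summary of Results}\label{summary}

\begin{theorem}\label{T1}
Every horizon of the theory (\ref{model}) has $\Sigma=S^2$, constant $\chi$, and $p_I\neq0$ for
all $I$. In suitable coordinates it is
\begin{align}
ds^2&=\cY^{\frac2{d-1}}\Big(\rA^2\,ds^2_{AdS_d}+r_S^2\,\dd\theta^2\Big)
+\frac{r_S^2}{\cY^2}\,\sin^2\!\theta\,\dd\varphi^2\;,\nonumber\\
F_I&=\frac{p_I}{4\pi}\,\frac{\sin\theta\,\dd\theta\wedge\dd\varphi}{Y_I^2}\;,\qquad
e^{u_I}=\frac{4\pi r_S}{|p_I|}\,\frac{Y_I}{\cY}\;, \label{solution}
\end{align}
where $\varphi$ has period $2\pi$,
\begin{equation}
Y_I=\cosh t_I+\sinh t_I\cos\theta\;,\quad \cY=\prod_IY_I^{\nu_I}\;,\quad
r_S=\frac{\rA}{d-1}=\prod_I\Big|\frac{p_I}{4\pi}\Big|^{\nu_I}, \label{Ys}
\end{equation}
and the real constants $t_I$ satisfy $\sum_I\nu_It_I=0$. Conversely, each such choice gives a
horizon. The entropy function does not depend on the $t_I$:
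\begin{equation}
\cF=\frac{\pi\,\Omega_{d-2}}{G}\;r_S^2\,\rA^{d-2}\;. \label{Fresult}
\end{equation}
\end{theorem}

The round attractor is the member $t_I=0$. In units $16\pi G=1$, the theorem gives the following
for the three geometries of \cite{FMMS}. Below, $M_3$ is a closed, connected, oriented
three-manifold, and all products may be warped.

\begin{itemize}
\item $AdS_3\times\Sigma$ with three magnetic charges, and no symmetry assumed on $\Sigma$.
Then $\Sigma=S^2$, there are two parameters $t_I$, and
\begin{equation}
\cF=|p_1p_2p_3|=|{\bf I}_3|\;. \label{R1}
\end{equation}

\item $AdS_3\times M_3$ with a dyonic three-form, and a free $U(1)$ action on $M_3$ preserving
the fields. Then $M_3=S^3/\mathbb{Z}_n$, there are two parameters $t_I$, and
\begin{equation}
\cF=n\,|p\,q|=n\,|{\bf I}_2|\;. \label{R2}
\end{equation}

\item $AdS_2\times M_3$ with three purely electric fields, and a free $U(1)$ action on $M_3$
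preserving the fields. Then $M_3=S^3/\mathbb{Z}_n$, there are three parameters $t_I$, and
\begin{equation}
\cF=|n\,q_1q_2q_3|^{1/2}=|n\,{\bf I}_3|^{1/2}\;. \label{R3}
\end{equation}
\end{itemize}
With $n=1$ these are the values obtained in \cite{FMMS} for round spheres and constant scalars.

The second result keeps all the fields of the supergravities studied in \cite{FMMS}, reduced to
five dimensions.

\begin{theorem}\label{T2}
Consider maximal five-dimensional supergravity, or the half-maximal theory with at least one
vector multiplet. Let $\mathcal{M}$ be the scalar manifold and ${\bf I}_3$ the cubic invariant.
\begin{enumerate}
\item[(i)] Every axisymmetric horizon is U-dual to (\ref{solution}) with $d=N=3$. In particular
${\bf I}_3(p)\neq0$ and $\cF=|{\bf I}_3(p)|$.
\item[(ii)] For each $p$ with ${\bf I}_3(p)\neq0$ and each $\phi_N\in\mathcal{M}$, there is
exactly one axisymmetric horizon, up to isometry, with charges $p$ and scalars equal to $\phi_N$
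at a marked pole.
\item[(iii)] In the half-maximal theory, let $u$ be the dilaton, normalized as in (\ref{N4}).
Every horizon on which $u+2A$ is not constant is axisymmetric.
\end{enumerate}
\end{theorem}

In the maximal theory, the 28-dimensional moduli space $F_{4(4)}/(USp(6)\times USp(2))$ of round
attractors is thus enlarged to the whole 42-dimensional space $E_{6(6)}/USp(8)$, at the same
central charge.


\section{The Isoperimetric Inequality}\label{iso}

Throughout this section we consider an arbitrary horizon of the general theory (\ref{general}).

\subsection{A Curvature Identity}

Define on $\Sigma$ the conformally related metric
\begin{equation}
\gamma=e^{2h}\,W_0\;g=(d-1)^2e^{2\sigma}g\;,\qquad \sigma=(d-1)A=\Big(1-\frac1d\Big)h\;.
\end{equation}
Then $\mu=e^{-h}\vol_\gamma$. The conformal transformation rules give
\begin{align}
K_\gamma\,\gamma&=(K-\Delta\sigma)\,g\;,\nonumber\\
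\nabla^\gamma\nabla^\gamma h&=\nabla\nabla h-2\Big(1-\frac1d\Big)\partial h\otimes\partial h
+(\nabla h\cdot\nabla\sigma)\,g\;.
\end{align}
Subtract these equations and use (\ref{E2}). The terms proportional to $g$ combine into
$(W-\Delta_h\sigma)g$, which by (\ref{E1}) is $W_0\,g=e^{-2h}\gamma$. The fluxes drop out, and we
are left with
\begin{equation}
K_\gamma\,\gamma-\nabla^\gamma\nabla^\gamma h=e^{-2h}\gamma+T\;, \label{key}
\end{equation}
\begin{equation}
T=\Big(2-\frac1d\Big)\,\partial h\otimes\partial h
+\tfrac12\,\mathcal{G}_{ij}\,\partial\phi^i\otimes\partial\phi^j\;\geq\;0\;.
\end{equation}
Given (\ref{E1}), the identity (\ref{key}) is equivalent to (\ref{E2}). Integrating its trace
gives $\int K_\gamma\vol_\gamma>0$, so $\Sigma$ is a sphere.

\subsection{Length versus Area}

For a region $\Omega\subset\Sigma$, let $a=\mu(\Omega)$ and let $\ell$ be the $\gamma$-length of
$\partial\Omega$. Neither $\Omega$ nor its boundary need be connected.

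\begin{lemma}\label{L1}
Every region with smooth boundary satisfies
\begin{equation}
\ell^2\geq a\,(m-a)\;. \label{LG}
\end{equation}
If equality holds with $0<a<m$, then $A$ and $\phi$ are constant on each component of
$\partial\Omega$.
\end{lemma}

\begin{proof}
All geometric quantities in this proof refer to $\gamma$. Let $s$ be the arc length on
$\partial\Omega$, $\tau$ the unit tangent, $\hat n$ the outward normal and $\kappa$ the geodesic
curvature. Suppose first that $\partial\Omega$ is a critical point of $\ell$ at fixed $a$. This
means that $\kappa=\lambda e^{-h}$ for a constant $\lambda$.

Move the boundary outwards by a distance $r$. At $r=0$,
\begin{equation}
\dot\ell=\oint\kappa\;,\quad \ddot\ell=-\oint K_\gamma\;,\quad
\dot a=\oint e^{-h}\;,\quad \ddot a=\oint e^{-h}\big(\kappa-\partial_{\hat n}h\big)\;.
\end{equation}
Regarding $\ell$ as a function of $a$ along this family, we get $\dd\ell/\dd a=\lambda$ and
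\begin{equation}
\dot a^2\,\frac{\dd^2\ell}{\dd a^2}=\ddot\ell-\lambda\,\ddot a
=-\oint\big(K_\gamma-\kappa\,\partial_{\hat n}h+\kappa^2\big)\;.
\end{equation}
Now $(\nabla\nabla h)(\tau,\tau)=\partial_s^2h+\kappa\,\partial_{\hat n}h$, and $\partial_s^2h$
integrates to zero on a closed curve. The $\tau\tau$ component of (\ref{key}) therefore gives
\begin{equation}
\frac{\dd^2(\ell^2)}{\dd a^2}=2\lambda^2
-2\ell\;\frac{(1+\lambda^2)\oint e^{-2h}+\oint T(\tau,\tau)}{\big(\oint e^{-h}\big)^2}
\;\leq\;-2\;. \label{second}
\end{equation}
In the last step we used $(\oint e^{-h})^2\le\ell\oint e^{-2h}$ and $T\geq0$. Equality holds if
and only if $h$ is constant on $\partial\Omega$ and $T(\tau,\tau)=0$ there.

Assume that (\ref{LG}) fails for some region. For small $\epsilon>0$ the functional
\begin{equation}
J_\epsilon=\ell^2-(1-\epsilon)\,a\,(m-a)
\end{equation}
then takes negative values. By compactness and lower semicontinuity of the perimeter, it has a
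minimizer among sets of finite perimeter. The minimum is negative, so $0<a<m$. The minimizer has
least length for its value of $a$. On a closed surface with smooth positive densities, the
boundary of such a set is a finite union of smooth embedded closed curves \cite{Morgan}. Hence
(\ref{second}) applies and gives $\dd^2J_\epsilon/\dd a^2\le-2\epsilon<0$. This is impossible
at a minimum, and (\ref{LG}) follows.

A region saturating (\ref{LG}) with $0<a<m$ minimizes $J_0$. Its boundary is therefore critical
at fixed $a$, and $\dd^2(\ell^2)/\dd a^2\geq-2$. Thus (\ref{second}) is an equality and
$T(\tau,\tau)=0$.
\end{proof}

\subsection{Level Sets}

Let $f$ be a non-constant analytic function on $\Sigma$, and put $\Omega_t=\{f<t\}$ and
$a(t)=\mu(\Omega_t)$. Such a function has finitely many critical values, and its level sets have
zero area. So $a(t)$ is continuous, and it is smooth away from finitely many points.

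\begin{lemma}\label{L2}
At every regular value $t$ in the range of $f$,
\begin{equation}
a'(t)\int_{\Omega_t}Lf\;\mu\;\geq\;a(t)\,\big(m-a(t)\big)\;. \label{level}
\end{equation}
If equality holds at all regular values and $Lf$ is a function of $f$, then the horizon is
axisymmetric.
\end{lemma}

\begin{proof}
The divergence theorem and the coarea formula, both in the metric $g$, give
\begin{equation}
\int_{\Omega_t}Lf\;\mu=\oint_{f=t}e^h\,|\nabla f|\;\dd l_g\;,\qquad
a'(t)=\oint_{f=t}\frac{W_0\,e^h}{|\nabla f|}\;\dd l_g\;.
\end{equation}
By the Cauchy--Schwarz inequality their product is at least
$(\oint e^hW_0^{1/2}\dd l_g)^2=\ell^2$. Lemma~\ref{L1} then gives (\ref{level}).

Suppose equality holds at all regular values, and work near a point on a regular level set. By
Lemma~\ref{L1}, $A$ and $\phi$ are functions of $f$ there. Equality in Cauchy--Schwarz shows that
$|\nabla f|^2/W_0$, and hence $|\nabla f|$, is a function of $f$. So is
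$\Delta f=W_0Lf-\nabla h\cdot\nabla f$.

The level curves are thus parallel, and locally $g=\dd r^2+\rho(r,y)^2\dd y^2$ with $f=f(r)$.
From $\Delta f=f''+f'\,\partial_r\log\rho$ we see that $\partial_r\log\rho$ depends only on $r$.
After reparametrizing $y$ we have $\rho=\rho(r)$. Then $\partial_y$ is a local Killing field
that preserves $A$ and $\phi$.

On a simply connected analytic Riemannian manifold every local Killing field extends to a global
one \cite{Nomizu}. The extension preserves $A$ and $\phi$ by analyticity, and $B$ by (\ref{E3}).
\end{proof}

The next lemma is where the brane couplings will enter.

\begin{lemma}\label{L3}
If the Liouville equation
\begin{equation}
Lv=1-e^{2v} \label{liouville}
\end{equation}
has a non-constant smooth solution on $\Sigma$, then the horizon is axisymmetric.
\end{lemma}

\begin{proof}
The solution $v$ is analytic. Apply Lemma~\ref{L2} to $f=v$, and define
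\begin{equation}
\tilde a(t)=\int_{\Omega_t}e^{2v}\mu\;,\qquad
\mathcal{H}(t)=e^{2t}\,a\,(m-a)-\tilde a\,(m-\tilde a)\;.
\end{equation}
Integrating (\ref{liouville}) over $\Sigma$ gives $\int e^{2v}\mu=m$. Hence the continuous
function $\mathcal{H}$ vanishes both at $t=\min v$ and at $t=\max v$. At regular values we have
$\tilde a'=e^{2t}a'$ and $\int_{\Omega_t}Lv\,\mu=a-\tilde a$, so
\begin{equation}
\mathcal{H}'(t)=2e^{2t}\Big[a\,(m-a)-a'\,(a-\tilde a)\Big]\leq0
\end{equation}
by (\ref{level}). It follows that $\mathcal{H}\equiv0$. Thus (\ref{level}) is saturated at every
regular value, and Lemma~\ref{L2} applies.
\end{proof}

\subsection{Axisymmetric Horizons}

A non-zero Killing field on a two-sphere generates a rotation with two fixed points, the poles.
Consider the caps bounded by its orbits. All fields are constant on their boundaries, so
(\ref{second}) holds with equality for every $0<a<m$. Since $\ell$ vanishes at the poles,
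$\ell^2=a(m-a)$.

Write $a=\frac m2(1+z)$ with $z=\cos\theta$, and set $M=m/4\pi$. Then $\ell=2\pi M\sin\theta$,
and the $\gamma$-distance between neighbouring orbits is $e^h\dd a/\ell$. Therefore
\begin{equation}
\gamma=e^{2h}\dd\theta^2+M^2\sin^2\!\theta\,\dd\varphi^2\;,\qquad
\mu=M\sin\theta\,\dd\theta\wedge\dd\varphi\;, \label{axi}
\end{equation}
and on invariant functions
\begin{equation}
L=\partial_z\,(1-z^2)\,\partial_z\;. \label{legendre}
\end{equation}
There are no conical singularities exactly when
\begin{equation}
e^{h}=M\qquad\text{at }z=\pm1\;. \label{poles}
\end{equation}
For any $h(z)$, the metric (\ref{axi}) satisfies the $\varphi\varphi$ and $\theta\varphi$
components of (\ref{key}) identically. The remaining component is
\begin{equation}
-\partial_z^2h=\frac1k\,(\partial_zh)^2+\tfrac12\,\mathcal{G}_{ij}\,\partial_z\phi^i\,\partial_z\phi^j\;.
\label{constraint}
\end{equation}

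\subsection{The Spin-Two Gap}

For $d\ge3$, the squared masses of the Kaluza--Klein gravitons, in units of the AdS radius, are
the eigenvalues of $-e^{2A}\Delta_h=-(d-1)^2L$ \cite{BE}. The usual symmetrization argument turns
Lemma~\ref{L2} into a sharp bound for all theories (\ref{general}).

\begin{proposition}
The first non-zero eigenvalue of $-(d-1)^2L$ is at least $2(d-1)^2$. Equality holds if and only
if the horizon is axisymmetric.
\end{proposition}

\begin{proof}
Let $Lf=-\lambda f$ with $\lambda>0$, and put $E(t)=-\int_{\Omega_t}f\mu$. Then $E'=-t\,a'$, and
$E$ vanishes at both ends of the range of $f$. Two integrations by parts give
\begin{equation}
\int a\,(m-a)\,\dd t=\int(m-2a)\,E'\,\dd t=2\int E\,a'\,\dd t\;.
\end{equation}
On the other hand, (\ref{level}) reads $\lambda Ea'\geq a(m-a)$. Hence $\lambda\geq2$, and if
$\lambda=2$ Lemma~\ref{L2} gives axisymmetry. Conversely, on an axisymmetric horizon $Lz=-2z$ by
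(\ref{legendre}).
\end{proof}


\section{Orthogonal Intersections}\label{orth}

\subsection{Proof of Theorem \ref{T1}}

We know that $\Sigma$ is a sphere, so $\chi$ lifts to the universal cover of its target. There
the squared distance $\delta^2$ from a fixed point has Hessian at least $2\mathcal{G}$. The
equation for $\chi$ has no source, so $\Delta_h\,\delta^2(\chi)\geq2|\nabla\chi|^2$. Integrating
against $e^h\vol_g$ shows that $\chi$ is constant.

Put $W_I=e^{2u_I}B_I^2$, so that $W=\sum_I\nu_IW_I$. Absorbing a constant into $b_I$, the Maxwell
and dilaton equations become
\begin{equation}
e^{h+2u_I}B_I=b_I\;,\qquad \Delta_hu_I=W_I-W\;. \label{dilaton}
\end{equation}
Integrate the second equation and (\ref{E1}) against $e^h\vol_g$. Since $W_Ie^h\vol_g=b_IF_I$,
this gives
\begin{equation}
b_I\,p_I=m\qquad\text{for each }I\;. \label{bp}
\end{equation}
In particular $b_I$ and $p_I$ are non-zero, and we can define the smooth functions
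\begin{equation}
v_I=\tfrac12\log\frac{W_I}{W_0}=\log\frac{|b_I|}{d-1}-u_I-(d-1)A\;. \label{vdef}
\end{equation}
Adding (\ref{E1}) and (\ref{dilaton}), the total flux density $W$ cancels:
$\Delta_hv_I=W_0-W_I$. So each $v_I$ solves the Liouville equation (\ref{liouville}).

If some $v_I$ is not constant, the horizon is axisymmetric by Lemma~\ref{L3}. If all are
constant, then (\ref{vdef}) and $\sum\nu_Iu_I=0$ show that $A$ and the $u_I$ are constant. In that
case $g$ is round by (\ref{E2}), and the horizon is again axisymmetric.

We may therefore use (\ref{axi}) and (\ref{legendre}). Regularity at $z=1$ turns
(\ref{liouville}) into
\begin{equation}
(1-z^2)\,\partial_zv_I=-\int_z^1\big(1-e^{2v_I}\big)\,\dd z'\;.
\end{equation}
By Gronwall's inequality, a solution is determined by its value $v_I(1)\equiv-t_I$. Direct
substitution shows that this solution is
\begin{equation}
e^{-v_I}=\cosh t_I+z\sinh t_I=Y_I\;.
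\end{equation}
Define $r_S$, $\rA$ and $\cY$ by (\ref{Ys}). The $\nu$-weighted average of (\ref{vdef}), together
with (\ref{bp}), gives
\begin{equation}
e^{(d-1)A}=\frac{M}{\rA}\,\cY\;,\qquad \cY(\pm1)=\exp\Big(\pm\sum_I\nu_It_I\Big)\;.
\end{equation}
The two conditions (\ref{poles}) are then equivalent to
\begin{equation}
\sum_I\nu_It_I=0\;,\qquad M=\rA^d\;. \label{Mvalue}
\end{equation}
Hence $e^A=\rA\cY^{1/(d-1)}$. The metric follows from (\ref{axi}), the dilatons from
(\ref{vdef}), and the fluxes from $F_I=e^{2v_I}\mu/b_I$. The result is (\ref{solution}).
Inserting $m=4\pi\rA^d$ in (\ref{Fm}) gives (\ref{Fresult}).

For the converse, the fields (\ref{solution}) are smooth on $S^2$ because $\cY(\pm1)=1$, and they
solve the Maxwell equations by construction. The $N$ Liouville equations are equivalent to
(\ref{E1}) together with the dilaton equations. It remains to check (\ref{constraint}). Let
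$\eta_I=\partial_z\log Y_I$ and $\bar\eta=\sum\nu_I\eta_I$, so that
$\partial_z\eta_I=-\eta_I^2$. Then $\partial_zh=k\bar\eta$ and $\partial_zu_I=\eta_I-\bar\eta$,
and (\ref{constraint}) becomes the identity
\begin{equation}
k\sum_I\nu_I\eta_I^2=k\,\bar\eta^2+k\sum_I\nu_I(\eta_I-\bar\eta)^2\;.
\end{equation}
This completes the proof. \qed

\subsection{$AdS_3\times S^2$}

For $d=N=3$ and $\nu_I=\frac13$, Eq.~(\ref{Fresult}) reads
\begin{equation}
\cF=\frac{|p_1p_2p_3|}{16\pi G_5}\;, \label{F5}
\end{equation}
which is (\ref{R1}). The dilatons at the two poles are
\begin{equation}
u_I(z=\pm1)=u_I^*\pm t_I\;,\qquad e^{u_I^*}=\frac{4\pi r_S}{|p_I|}\;, \label{midpoint}
\end{equation}
where $u_I^*$ are the attractor values. The value at one pole is therefore arbitrary, and the
attractor point is the midpoint of the segment joining the two polar values.

\subsection{$AdS_3\times S^3$}

The dyonic string is described by the six-dimensional Lagrangian
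\begin{equation}
\mathcal{L}_6=R-(\partial\Phi)^2-\tfrac1{12}\,e^{2\Phi}H_{MNP}H^{MNP}\;,
\end{equation}
plus neutral scalars. On a warped product $AdS_3\times M_3$, the most general invariant $H$ is a
combination of the two volume forms. Its charges are $p=\int_{M_3}H$ and
$q=\int_{M_3}e^{2\Phi}*H$.

If $U(1)$ acts freely on $M_3$ and preserves the fields, then $\Sigma=M_3/U(1)$ is a closed
oriented surface. With $\psi$ of period $4\pi$, we write
\begin{equation}
ds_6^2=e^{-2w/3}ds_5^2+e^{2w}(\dd\psi+\cA)^2\;,\qquad F_1=\dd\cA\;.
\end{equation}
The parts of $H$ and $e^{2\Phi}*H$ along $M_3$ are $F_2\wedge(\dd\psi+\cA)$ and
$F_3\wedge(\dd\psi+\cA)$, with $F_2$ and $F_3$ two-forms on $\Sigma$. The reduced equations are
those of (\ref{model}) with $d=N=3$ and
\begin{equation}
u_1=\tfrac43w\;,\qquad u_2=\Phi-\tfrac23w\;,\qquad u_3=-\Phi-\tfrac23w\;.
\end{equation}
Indeed $\frac12\sum(\partial u_I)^2=(\partial\Phi)^2+\frac43(\partial w)^2$ is the reduced kinetic
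term.

Theorem~\ref{T1} gives $\Sigma=S^2$ and $p_1\neq0$. Hence $M_3=S^3/\mathbb{Z}_n$, with
$|p_1|=4\pi n$ and $n\geq1$. Using $p=4\pi p_2$, $q=4\pi p_3$ and $G_6=4\pi G_5$ in (\ref{F5}),
we obtain $\cF=n|pq|/16\pi G_6$. This is (\ref{R2}).

\subsection{$AdS_2\times S^3$}

Start from the five-dimensional STU theory, whose dilatons we now call $U_I$. Take a warped
product $AdS_2\times M_3$ with all three field strengths proportional to the volume form of
$AdS_2$. The charges are $q_I=\int_{M_3}e^{2U_I}*F_I$, and the Chern--Simons term again does not
contribute.

Given a free $U(1)$ action preserving the fields, we write
\begin{equation}
ds_5^2=e^{-w}ds_4^2+e^{2w}(\dd\psi+\cA)^2\;.
\end{equation}
In four dimensions the three electric fields have couplings $e^{w+2U_I}$, and $\dd\cA$ has
coupling $e^{3w}$. After dualizing the electric fields we obtain (\ref{model}) with $d=2$, $N=4$,
$\nu_I=\frac14$ and
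\begin{equation}
u_I=-U_I-\tfrac12w\quad(I=1,2,3)\;,\qquad u_4=\tfrac32w\;.
\end{equation}
As before, Theorem~\ref{T1} forces $M_3=S^3/\mathbb{Z}_n$, and (\ref{Fresult}) reads
$\cF=|p_1p_2p_3p_4|^{1/2}/16\pi G_4$. Substituting $|q_I|=4\pi|p_I|$, $|p_4|=4\pi n$ and
$G_5=4\pi G_4$ gives (\ref{R3}).

In this and the previous subsection, the rotation $\partial_\varphi$ lifts to $M_3$. One free
circle symmetry thus implies a second one. In particular, for the purely electric horizons of
five-dimensional Einstein--Maxwell theory, the $U(1)^2$ hypothesis of \cite{KL} can be replaced
by a single free $U(1)$.


\section{Maximal and Half-Maximal Supergravity}\label{full}

We now prove Theorem~\ref{T2}. Both theories are of the form (\ref{general}) with $d=3$. We use
the following standard facts \cite{FK,ADF,FM}. The U-duality group acts transitively on
$\mathcal{M}$. The stabilizer of a point can rotate any electric or magnetic charge vector into a
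normal form with three components. The corresponding three vector fields, with two dilatons, form
a consistent truncation to the STU theory. On normal forms ${\bf I}_3=p_1p_2p_3$, and the gradient
of ${\bf I}_3$ is again in normal form.

\subsection{Axisymmetric Horizons}

Take an axisymmetric horizon and mark one pole. By a U-duality transformation, we move the value
of $\phi$ at this pole to the origin of $\mathcal{M}$ and bring the constant vector $b_\Lambda$ of
(\ref{E3}) to normal form.

Choose an isothermal coordinate $\zeta$ centred at the pole, on which the symmetry acts by phase
rotations, and scale it so that $\omega(0)=0$. The fields are convergent series
$\mathcal{U}=\sum_j\mathcal{U}_j|\zeta|^{2j}$. The coefficient of $|\zeta|^{2j-2}$ in
(\ref{elliptic}) expresses $j^2\mathcal{U}_j$ in terms of $b$ and
$\mathcal{U}_0,\dots,\mathcal{U}_{j-1}$. The horizon is therefore determined by $b$ and by the
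values of $A$ and $\phi$ at the pole.

These data lie in the STU truncation. As the truncation is consistent, the recursion never leaves
it. By analyticity the scalars lie in the truncation on all of $\Sigma$, and by (\ref{E3}) so do
the fluxes. Theorem~\ref{T1} and Eq.~(\ref{F5}) now give (i).

For (ii), note that (\ref{bp}), (\ref{poles}) and (\ref{Mvalue}) can be written in the
U-duality covariant form
\begin{equation}
m=\frac{|{\bf I}_3(p)|}{2\pi^2}\;,\qquad
b_\Lambda=m\,\frac{\partial\log|{\bf I}_3(p)|}{\partial p^\Lambda}\;,\qquad
e^{3A}\big|_{\rm pole}=\frac m{4\pi}\;.
\end{equation}
So $p$ and $\phi_N$ fix all the data at the pole, which proves uniqueness. For existence, move
$\phi_N$ to the origin and bring $p$ to normal form. Then take (\ref{solution}) with $t_I=-u_I^*$.
These parameters sum to zero, and by (\ref{midpoint}) the scalars are at the origin for $z=1$.

\subsection{The Half-Maximal Theory without Symmetry}

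Here the scalar manifold is $SO(1,1)\times SO(5,n_V)/(SO(5)\times SO(n_V))$, and
\begin{equation}
\mathcal{L}=R-\tfrac34(\partial u)^2-\tfrac14\,e^{2u}F_1\cdot F_1
-\tfrac14\,e^{-u}\mathcal{N}_{ab}\,F^a\cdot F^b+\mathcal{L}_{\rm coset}+\mathcal{L}_{\rm WZ}\;.
\label{N4}
\end{equation}
The field $F_1$ is the singlet of $SO(5,n_V)$. Neither $\mathcal{N}_{ab}$ nor
$\mathcal{L}_{\rm coset}$ depends on $u$.

Put $W_1=e^{2u}B_1^2$ and $W'=e^{-u}\mathcal{N}_{ab}B^aB^b$, so that $W=\frac13(W_1+W')$. The
equations for $F_1$ and $u$ are
\begin{equation}
e^{h+2u}B_1=b_1\;,\qquad \Delta_hu=\tfrac23W_1-\tfrac13W'=W_1-W\;.
\end{equation}
They have the form (\ref{dilaton}), whatever the coset scalars do. As in Sect.~\ref{orth}, we find
that $b_1\ne0$ and that $v=\log\frac{|b_1|}2-u-2A$ solves (\ref{liouville}). If $u+2A$ is not
constant, Lemma~\ref{L3} gives axisymmetry. This proves (iii). \qed


\section{The Lift to Eleven Dimensions}\label{lift}

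A solution of the five-dimensional STU theory lifts to eleven dimensions as
\begin{equation}
ds_{11}^2=ds_5^2+\sum_{I=1}^3e^{-u_I}\big(\dd y_{2I-1}^2+\dd y_{2I}^2\big)\;,\qquad
F_{(4)}=\sum_{I=1}^3F_I\wedge\dd y_{2I-1}\wedge\dd y_{2I}\;.
\end{equation}
The other radii of the rectangular six-torus are neutral scalars $\chi$. The horizons (\ref{R1})
describe three M5 branes meeting on a string, and the horizons (\ref{R3}) describe three M2 branes
meeting at a point. The horizons (\ref{R2}) come from an M2 and an M5 brane meeting on a string,
reduced on $T^5$.

These are the three intersections in Table~1 of \cite{FMMS}. Reducing on only part of the torus
gives their $D=6,7,8$ solutions, with the charges distributed among forms of different rank.
Theorem~\ref{T1} therefore applies to each of these configurations, within the sector of fields
that the orthogonal branes excite.


\section{Final Remarks}\label{final}

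For orthogonal intersections we have derived the entropy formulae of \cite{FMMS} without assuming
a round sphere, a constant warp factor or constant scalars. On a two-dimensional internal space
the field equations themselves enforce an axial symmetry. The charges then fix the entropy
function, but they leave the scalars at one pole free.

Some cases are not settled by our argument. In maximal supergravity with all scalars active we
have not excluded horizons without any symmetry. The same holds in the half-maximal theory when
$u+2A$ is constant. In these cases Lemma~\ref{L1} remains valid, but we have no non-constant
solution of (\ref{liouville}) to which Lemma~\ref{L3} could be applied. For three-dimensional
internal spaces we needed one free circle action, and for $AdS_2\times M_3$ purely electric
fields.

Finally, our results concern near-horizon geometries only. The examples with $t_I\neq0$ in
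\cite{KL,CGPS} belong to black holes in external fields. We have not determined whether such
horizons can occur in an asymptotically flat spacetime, and we have not studied their stability.


\end{document}
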